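# Class number formulas via isogenies of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLeman and Rasmussen showed that a weighted character sum attached to a 2-isogeny of elliptic curves computes the class number of $\mathbb Q(\sqrt{-p})$, for $p\equiv3\pmod 4$, up to a bounded error. We prove class number formulas for cyclic isogenies of every degree between abelian varieties. In dimension $g$ the error is $O(p^{1-g/2}\log p)$, so for $g\ge3$ the sums determine class numbers exactly for all large $p$. For hyperelliptic Jacobians we prove this bound uniformly in the curve and show that its exponent is optimal. We also prove an exact identity in every odd genus, whose genus one case is the McLeman–Rasmussen formula.

## 1. Introduction

Throughout, $p>3$ is prime, $\chi$ is the Legendre symbol modulo $p$, and $\{t\}\in[0,p)$ is the integer lift of $t\in\mathbb F_p$. All characters of $\mathbb F_p^\times$, including the trivial one, are extended by $0$ at $0$. For a character $\psi\ne1$ and $a\in\mathbb F_p$, put
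$$B_\psi(a)=\frac1p\sum_{t\in\mathbb F_p}\{t-a\}\psi(t)=B_{1,\psi}+\sum_{0<t<\{a\}}\psi(t),\tag{1}$$
where $B_{1,\psi}=B_\psi(0)$ is the generalized Bernoulli number. Let $h_p$ be the class number of $\mathbb Q(\sqrt{-p})$. Put $h_p^*=h_p$ if $p\equiv3\pmod4$ and $h_p^*=0$ otherwise. Dirichlet's formula says that $B_{1,\chi}=-h_p^*$.

### 1.1. Previous results

Let $E$ be the elliptic curve $y^2=x((x-a)^2-4b)$, with $a,b\in\mathbb Z$. Let $\tau:E'\to E$ be the 2-isogeny whose dual kills $(0,0)$. At a good prime $p$, let $\chi_\tau$ be the nontrivial character of $E(\mathbb F_p)/\tau E'(\mathbb F_p)$. McLeman and Rasmussen [MR] proved
$$-\frac1p\sum_{\infty\ne P\in E(\mathbb F_p)}\{x(P)-a\}\chi_\tau(P)=h_p^*-\sum_{0<t<\{a\}}\chi(t)+\frac{1+\chi(-b)}2.\tag{2}$$
Their main theorem consists of three consequences. The sum is divisible by $p$. The left side differs from $h_p^*$ by a bounded amount. If this difference vanishes for one $p>|a|$, it vanishes for a positive density of primes.

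I know of two later advances.

* McLeman and Moody [MM] summed over all smooth fibres of one elliptic surface carrying 3-isogenies, and obtained $h_p^*-(p-1)/2$. They asked for formulas in degree greater than 3 and for other weights.
* Moody and Rasmussen [MoR] evaluated the $x$-weighted sums for cyclic isogenies of elliptic curves of any degree, but only modulo $p$. They noted the lack of a characteristic zero result, and asked about abelian varieties of higher dimension.

We give characteristic zero formulas in every degree and in higher dimension.

### 1.2. Arbitrary abelian varieties

Let $K$ be a number field and $m\ge2$. Let $\tau:A'\to A$ be an isogeny of $g$-dimensional abelian varieties over $K$ with kernel $\mu_m$. Every 2-isogeny has this form, and every cyclic isogeny of degree $m$ has it after a finite extension of $K$.

Call $f\in K(A)^\times$ an *admissible weight* if the following hold.

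1. $f\circ\tau=\phi^m$ for some $\phi\in K(A')$ with $\phi(Q+\zeta)=\zeta\phi(Q)$ for all $\zeta\in\ker\tau=\mu_m$.
2. $\operatorname{div}f=mD_0-mD_\infty$, where $D_0,D_\infty$ are smooth ample divisors meeting transversally. For $g=1$ this means nonempty, reduced and disjoint.

Admissible weights always exist (Lemma 3). The function $x$ in (2) is one. Put $U=A\setminus(D_0\cup D_\infty)$.

Fix $n\geq1$. Let $p\equiv1\pmod m$ be large, and let $k$ be a field with $p^n$ elements containing the residue field of a prime of $K$ above $p$. We reduce everything at that prime, and write $N:k\to\mathbb F_p$ for the norm. There is a canonical isomorphism
$$A(k)/\tau A'(k)\cong\mathbb F_p^\times/\mathbb F_p^{\times m}$$
(see §3). So the characters of the cokernel are indexed by the characters $\psi$ of $\mathbb F_p^\times$ with $\psi^m=1$. Denote them by $\chi_{\tau,\psi}$, and define
$$\mathcal S_\psi(a)=\frac{p-1}{p\,\#U(k)}\sum_{P\in U(k)}\{Nf(P)-a\}\,\chi_{\tau,\psi}(P).$$

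**Theorem A.** *Fix $\tau$, an admissible weight $f$, and $n$. For all sufficiently large $p\equiv1\pmod m$, all $k$ as above, all $\psi\ne1$ with $\psi^m=1$, and all $a\in\mathbb F_p$,*
$$\mathcal S_\psi(a)=B_\psi(a)+O\big(p^{1-gn/2}\log p\big).$$
*The implied constant depends only on $\tau,f,n$.*

For $s\in\mathbb Q(\zeta_m)$, there is at most one $\beta\in\mathbb Z[\zeta_m]$ such that every conjugate of $s-\beta$ has absolute value less than $1/2$. When it exists, denote it by $\lfloor s\rceil$. For rational $s$ this is the nearest integer. Let $K_{p,m}$ be the subfield of $\mathbb Q(\zeta_p)$ of degree $m$, let $h^-$ denote the relative class number, and put $a_0=\lceil p/4\rceil$.

**Corollary B.** *Suppose $gn\ge3$. For all sufficiently large $p$ as in Theorem A the following hold, with products taken over characters satisfying $\psi^m=1$.*

1. *If $m$ is even, then $h_p=-\lfloor\mathcal S_\chi(0)\rceil$ for $p\equiv3\pmod4$, and $h_p=2\lfloor\mathcal S_\chi(a_0)\rceil$ for $p\equiv1\pmod4$.*
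2. *If $m$ is even and $p\equiv m+1\pmod{2m}$, then*
$$h^-(K_{p,m})=2\prod_{\psi\text{ odd}}\Big(-\tfrac12\lfloor\mathcal S_\psi(0)\rceil\Big).$$
3. *If $m$ is odd, then*
$$h^-\big(K_{p,m}(i)\big)=\prod_{\psi\ne1}\lfloor\mathcal S_\psi(a_0)\rceil.$$

Thus the error tends to zero instead of merely staying bounded, and class numbers are recovered for all large primes in question.

**Example.** Let $E/\mathbb Q$ be an elliptic curve with a rational point $T$ of order $m$. Let $f$ have divisor $m(T)-m(\infty)$ and leading coefficient $1$ in the parameter $x/y$ at $\infty$. The curve $\phi^m=f$ is a geometrically connected étale cover of $E$ with a rational point over $\infty$. It is therefore an isogeny with kernel $\mu_m$, and $f$ is admissible. For instance, take $f=y$ on $y^2+a_1xy+a_3y=x^3$ for $m=3$, or $f=x^2-y$ on $y^2+xy-by=x^3-bx^2$ for $m=4$. Corollary B applies to the sums over $E(\mathbb F_{p^3})$.

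### 1.3. Hyperelliptic Jacobians

Let $H\in\mathbb F_p[x]$ be monic of degree $2g\ge2$, with $xH(x)$ squarefree. Consider the smooth projective curves
$$C:y^2=xH(x),\qquad C':y^2=H(x),$$
of genera $g$ and $g-1$. Let $L_C(z)$ and $L_{C'}(z)$ be the numerators of their zeta functions. Writing $[z^j]$ for the coefficient of $z^j$, define the integers
$$\alpha=[z^{g-1}]\frac{L_C(z)}{(1-pz)(1+z)},\qquad \gamma=[z^{g-1}]\frac{(1-pz^2)L_{C'}(z)}{1+z}.$$
Weil's bounds give $\alpha=p^{g-1}(1+O_g(p^{-1/2}))$ and $\gamma=O_g(p^{(g-1)/2})$.

Let $J$ be the Jacobian of $C$, and let $T\in J[2]$ be the class of $(0,0)-\infty$. Let $T^\perp\subset J[2]$ be its orthogonal complement under the Weil pairing. Multiplication by $2$ induces a 2-isogeny $\tau:J/T^\perp\to J$. Let $\chi_\tau$ be the nontrivial character of its cokernel on $\mathbb F_p$-points.

In Mumford's coordinates [Mu], points of $J(\mathbb F_p)$ are pairs $(u,v)$ of polynomials with $u$ monic, $\deg v<\deg u\le g$ and $u\mid v^2-xH$. For $P=(u,v)$ put
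$$X(P)=X(u)=(-1)^{\deg u}u(0).$$
This is the product of the $x$-coordinates in the reduced divisor of $P$. Its distribution in genus 2 was studied for cryptographic purposes by Farashahi [Fa]. Let $J^\circ$ be the set of points with $\deg u=g$, and put
$$S(a)=\sum_{P\in J^\circ}\{X(P)-a\}\chi_\tau(P).$$

**Theorem C.** *Define $\Delta(a)$ by*
$$-\frac{S(a)}p=\alpha\Big(h_p^*-\sum_{0<t<\{a\}}\chi(t)\Big)+\Delta(a).$$

1. *Uniformly in $p$, $H$ and $a$, we have $\Delta(a)=O_g(p^{g/2}\log p)$.*
2. *Suppose that $g$ is odd, that $H(a+x)=H(a-x)$, and that either $g=1$ or $a=0$. Then*
$$\Delta(a)=\frac{1+\chi(H(a))}2\,\gamma.$$
*In particular $p\mid S(a)$.*
3. *The mean of $\Delta(0)^2$ over all $H$ as above is $\big(\frac1{12}+O_g(p^{-1/2})\big)p^g$.*

For $g=1$ we have $\alpha=\gamma=1$, and part 2 with $H=(x-a)^2-4b$ is exactly (2).

For odd $g\ge3$ and a fixed even $H\in\mathbb Z[x]$, part 2 gives analogues of all three conclusions of [MR]. The sum $S(0)$ is divisible by every good prime $p>3$. The difference $-S(0)/(p\alpha)-h_p^*$ is $O(p^{-(g-1)/2})$. Finally, $S(0)=-p\alpha h_p^*$ whenever $\chi(H(0))=-1$, which holds for half of all primes if $H(0)$ is not a square.

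By part 1, for every $g\ge3$, every $p>p_0(g)$ and every $H$, the integer nearest to $-S(0)/(p\alpha)$ is $h_p^*$. By part 3 this uniform statement is false for $g\le2$, and the exponent in part 1 cannot be lowered for any $g$.

**Scope.** Theorem A gives no asymptotic information when $g=n=1$. In particular, I do not evaluate the $x$-weighted sum over $\mathbb F_p$ for a single elliptic isogeny of degree $m\ge3$. Divisibility by $p$ is asserted only in Theorem C(2).

## 2. From multiplicative character sums to weighted sums

For a function $M$ on $\mathbb F_p^\times$, write
$$\widehat M(\rho)=\sum_{t\ne0}M(t)\rho(t),\qquad \|M\|^2=\sum_{t\ne0}|M(t)|^2=\frac1{p-1}\sum_\rho|\widehat M(\rho)|^2.$$
Put $e(x)=e^{2\pi ix}$.

In this section $Y$ is an affine scheme over $\mathbb F_p$, defined by at most $c$ equations of degree at most $c$ in at most $c$ variables. Let $F$ be a polynomial of degree at most $c$, and put
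$$M(t)=\#\{y\in Y(\mathbb F_p):F(y)=t\}.$$
No smoothness is assumed.

The next lemma saves a factor $\sqrt p$ over the Cauchy–Schwarz inequality. Its proof uses the quasi-orthogonality of trace functions (see [FKMS]) and a tameness argument familiar from the work of Katz.

**Lemma 1.** *For every $\nu\in\mathbb C$, every character $\psi$ of $\mathbb F_p^\times$ and every $j\in\mathbb F_p^\times$,*
$$\sum_{t\ne0}(M(t)-\nu)\psi(t)e(jt/p)\ll_c\|M-\nu\|.$$

*Proof.* For $p$ bounded in terms of $c$, this follows from Cauchy–Schwarz. So let $p$ be large.

*Bounded complexity.* The pairs $(Y,F)$ are parametrized by finitely many affine spaces $\mathcal P$ over $\mathbb Z[1/2]$. Let $\pi:\mathcal Y\to\mathbb A^1_{\mathcal P}$ be the universal map. The sheaves $R^i\pi_!\mathbb Q_2$ are constructible, commute with base change, and vanish for $i>2c$. Choose a finite stratification of $\mathbb A^1_{\mathcal P}$ on whose strata they are lisse. Over each point of $\mathcal P$, one stratum has cofinite fibre, and the others have finite fibres of uniformly bounded size.

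Hence there is $r=r(c)$ with the following property. For each $(Y,F)$ there is an open set $V\subset\mathbb G_{m,\mathbb F_p}$, omitting at most $r$ geometric points, on which the sheaves $R^iF_!\mathbb Q_2$ are lisse of total rank at most $r$.

*Tameness.* The monodromy group of each of these sheaves embeds in $\mathrm{GL}_r(\mathbb Z_2)$. This is an extension of $\mathrm{GL}_r(\mathbb F_2)$ by a pro-2 group, so it has no nontrivial pro-$p$ subgroup when $p>2^r$. The sheaves are therefore tamely ramified at every point of $\mathbb P^1\setminus V$.

*Decomposition.* Fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$. By the trace formula, $M-\nu$ is, on $V(\mathbb F_p)$, a linear combination of the trace functions of the constant sheaf and of the irreducible constituents of the $R^iF_!\overline{\mathbb Q}_2$. These constituents are pure [De2, 3.3.1 and 3.4.1]. After constant twists, which only rescale their trace functions, they have weight $0$.

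By Clifford theory, a constituent that is not geometrically irreducible is induced from $V\otimes\mathbb F_{p^d}$ for some $d>1$. Its trace function then vanishes on $V(\mathbb F_p)$. Two geometrically irreducible constituents that are geometrically isomorphic have proportional trace functions. Therefore
$$M-\nu=\sum_{i=1}^s\lambda_iK_i\quad\text{on }V(\mathbb F_p),\qquad s\le r+1.$$
Here the $K_i$ are the trace functions of tame lisse sheaves $\mathcal G_i$ of weight $0$ and bounded rank, geometrically irreducible and pairwise geometrically non-isomorphic.

*Estimates.* The group $H^2_c(V_{\overline{\mathbb F}_p},\mathcal G_i\otimes\mathcal G_l^\vee)$ vanishes for $i\ne l$. For $i=l$ it is a line on which Frobenius acts by $p$. The sheaf $\mathcal G_i\otimes\mathcal L_\psi\otimes\mathcal L_{e(jt/p)}$ is tame away from $\infty$ and has all slopes equal to $1$ at $\infty$, so its $H^2_c$ vanishes. In both cases $H^0_c=0$, and the Euler–Poincaré formula bounds $\dim H^1_c$ in terms of $r$. Deligne's theorem [De2, 3.3.1] gives
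$$\sum_{t\in V(\mathbb F_p)}K_i(t)\overline{K_l(t)}=\delta_{il}\,p+O_c(\sqrt p),\qquad \sum_{t\in V(\mathbb F_p)}K_i(t)\psi(t)e(jt/p)=O_c(\sqrt p).$$

For large $p$, the first estimate yields $p\sum|\lambda_i|^2\le2\|M-\nu\|^2$. By the second, $V(\mathbb F_p)$ contributes $O_c(\sqrt p\sum|\lambda_i|)=O_c(\|M-\nu\|)$ to the sum in the lemma. Each of the at most $r$ remaining points contributes at most $\|M-\nu\|$. ∎

**Proposition 2.** *Suppose $|\widehat{M-\nu}(\rho)|\le W$ for every character $\rho$ of $\mathbb F_p^\times$. Then for all $\psi\ne1$ and $a\in\mathbb F_p$,*
$$\sum_{t\ne0}\{t-a\}\psi(t)M(t)=p\nu B_\psi(a)+O_c(Wp\log p).$$

*Proof.* Parseval's identity gives $\|M-\nu\|\le W$. Hence
$$\sum_{t\ne0}(M(t)-\nu)\psi(t)e(jt/p)\ll_cW$$
for all $j\in\mathbb F_p$, by Lemma 1 if $j\ne0$ and by hypothesis if $j=0$. As in the Pólya–Vinogradov method, expand
$$\{t-a\}=\frac{p-1}2+\sum_{j\ne0}\frac{e(j(t-a)/p)}{e(-j/p)-1}.$$
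The absolute values of the coefficients sum to $O(p\log p)$. Thus $M-\nu$ contributes $O_c(Wp\log p)$, while $\nu$ contributes $p\nu B_\psi(a)$. ∎

## 3. Proof of Theorem A

**Lemma 3.** *Every isogeny $\tau$ with kernel $\mu_m$ has an admissible weight.*

*Proof.* The generic fibre of $\tau$ is a $\mu_m$-torsor over $K(A)$. By Kummer theory, some $f_0$ satisfies condition 1. Since $\tau$ is étale, $\operatorname{div}f_0=mD$ for a divisor $D$.

Choose a very ample divisor $D'$ such that $D'+D$ is very ample. By Bertini's theorem there are smooth $K$-rational divisors $D_\infty\in|D'|$ and $D_0\in|D'+D|$ meeting transversally. Write $D_0-D_\infty=D+\operatorname{div}f_1$ with $f_1\in K(A)^\times$. Then $f=f_0f_1^m$ is admissible. ∎

The variety $U$ is affine because $D_0+D_\infty$ is ample. Fix a closed embedding of $U$ in an affine space, and a polynomial representing $f$. After inverting finitely many primes, these data and conditions 1 and 2 spread out over the ring of integers of $K$. We take $p$ outside this finite set and put $q=p^n$.

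**The cokernel.** For $P\in A(k)$ choose $Q\in A'(\bar k)$ with $\tau Q=P$, and set $\kappa(P)=\operatorname{Fr}_q(Q)-Q\in\mu_m$. Since $\mu_m\subset\mathbb F_p$, this is a well-defined homomorphism with kernel $\tau A'(k)$. It is onto because $\#A(k)=\#A'(k)$. Identifying $\mathbb F_p^\times/\mathbb F_p^{\times m}$ with $\mu_m$ by $t\mapsto t^{(p-1)/m}$ gives the isomorphism of §1.2.

For $P\in U(k)$, condition 1 gives
$$\kappa(P)=\phi(Q)^{q-1}=f(P)^{(q-1)/m}=(Nf(P))^{(p-1)/m}.$$
Hence we have the usual Tate pairing formula
$$\chi_{\tau,\psi}(P)=\psi(Nf(P))\qquad(P\in U(k)).\tag{3}$$

**Lemma 4.** *For every nontrivial character $\rho$ of $k^\times$,*
$$\sum_{P\in U(k)}\rho(f(P))\ll_{\tau,f}q^{g/2}.$$

*Proof.* Let $\mathcal L=\mathcal L_{\rho(f)}$ be the Kummer sheaf on $U$. All cohomology is taken over $\bar k$. By [Ka1, Theorem 12], $\sum_i\dim H^i_c(U,\mathcal L)$ is bounded in terms of the number of variables, the number and degrees of the equations of $U$, and the degree of $f$. The bound does not depend on $k$ or $\rho$. By the trace formula and [De2, 3.3.1], it suffices to show that $H^i_c(U,\mathcal L)=0$ for $i>g$.

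*Case 1: $\rho^m\ne1$.* We use a standard argument of Deligne; compare [Ka2]. The rank one sheaf $\mathcal L$ is tame. Its local monodromy along each component of the normal crossings divisor $D_0+D_\infty$ is $\rho^{\pm m}\ne1$. For the inclusion $\iota:U\to A$, this implies $\iota_!\mathcal L\cong R\iota_*\mathcal L$ [De1, Sommes trig., 1.19]. So $H^i_c(U,\mathcal L)=H^i(U,\mathcal L)$, which vanishes for $i>g$ because $U$ is affine.

*Case 2: $\rho^m=1$.* Over $U$, the map $\tau$ is the cover $\phi^m=f$. So $\mathcal L$ extends to a lisse sheaf on $A$, namely one of the nontrivial rank one summands of $\tau_*\overline{\mathbb Q}_\ell$. Since $A'$ and $A$ have the same Betti numbers, the trivial summand accounts for all the cohomology of $A'$. Thus
$$H^*(A,\mathcal L)=H^*(A,\mathcal L^\vee)=0.$$

Let $D$ be $D_0$ or $D_\infty$. The weak Lefschetz theorem gives $H^i(D,\mathcal L)=H^i(D,\mathcal L^\vee)=0$ for $i<g-1$. By Poincaré duality these groups also vanish for $i>g-1$.

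The intersection $I=D_0\cap D_\infty$ is a smooth ample divisor in $D_0$, or is empty if $g=1$. The same two theorems give $H^i(I,\mathcal L)=0$ for $i\ne g-2$.

The excision sequences now show that $H^i_c(A\setminus D_0,\mathcal L)=0$ for $i>g$, and that $H^i_c(D_\infty\setminus I,\mathcal L)=0$ for $i>g-1$. The exact sequence
$$H^{i-1}_c(D_\infty\setminus I,\mathcal L)\to H^i_c(U,\mathcal L)\to H^i_c(A\setminus D_0,\mathcal L)$$
finishes the proof. ∎

*Proof of Theorem A.* Choose a basis of $k$ over $\mathbb F_p$. This identifies $U(k)$ with $Y(\mathbb F_p)$, and $Nf$ with a polynomial $F$, as in §2. The constant $c$ depends only on $\tau,f,n$.

Take $\nu=\#U(k)/(p-1)$, so that $\widehat{M-\nu}(1)=0$. If $\rho\ne1$, then $\rho\circ N\ne1$ because the norm is surjective. Lemma 4 gives
$$\widehat{M-\nu}(\rho)=\sum_{P\in U(k)}\rho(Nf(P))\ll q^{g/2}.$$
By (3) and Proposition 2,
$$\mathcal S_\psi(a)=\frac1{p\nu}\sum_{t\ne0}\{t-a\}\psi(t)M(t)=B_\psi(a)+O\big(\nu^{-1}q^{g/2}\log p\big).$$
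The Lang–Weil estimate gives $\nu\gg q^g/p$ for large $p$, and the theorem follows. ∎

## 4. Proof of Corollary B

For $p>m+1$ the subgroup $\mathbb F_p^{\times m}$ is nontrivial, so each of its cosets sums to $0$ in $\mathbb F_p$. As $\psi$ is constant on cosets, $B_{1,\psi}\in\mathbb Z[\zeta_m]$. By (1), $B_\psi(a)\in\mathbb Z[\zeta_m]$ for all $a$.

The conjugates of $\mathcal S_\psi(a)-B_\psi(a)$ are the numbers $\mathcal S_{\psi^j}(a)-B_{\psi^j}(a)$ with $(j,m)=1$. By Theorem A they are $O(p^{-1/2}\log p)$. So for large $p$,
$$\lfloor\mathcal S_\psi(a)\rceil=B_\psi(a).$$

Part 1 now follows from Dirichlet's formulas: $h_p=-B_{1,\chi}$ for $p\equiv3\pmod4$, and $h_p=2\sum_{0<t<p/4}\chi(t)$ for $p\equiv1\pmod4$.

For an imaginary cyclic field containing exactly $w_0$ roots of unity, the analytic class number formula reads
$$h^-=w_0\prod_{\theta\text{ odd}}\big(-\tfrac12B_{1,\theta}\big),$$
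where $\theta$ runs over the odd primitive characters of the field [Wa, Theorem 4.17]. Here we use that Hasse's unit index is $1$ for cyclic fields [Ha]. In part 2 the field $K_{p,m}$ is imaginary and $w_0=2$, which gives the claim.

In part 3 the field $K_{p,m}(i)$ is cyclic and $w_0=4$. Let $\xi$ be the odd character modulo $4$. The odd characters of the field are $\xi$, with $B_{1,\xi}=-1/2$, and the products $\psi\xi$ with $\psi\ne1$. Every such $\psi$ is even, so $B_{1,\psi}=0$.

Write the residues prime to $4p$ as $4t+jp$, with $0<t<p$ and $j\in\{1,3\}$. The fractional part of $t/p+1/4$ minus that of $t/p+3/4$ equals $1/2$ for $p/4<t<3p/4$, and $-1/2$ otherwise. Therefore
$$B_{1,\psi\xi}=\psi(4)\xi(p)\sum_{p/4<t<3p/4}\psi(t)=-2\psi(4)\xi(p)B_\psi(a_0).$$
The characters $\psi\ne1$ come in conjugate pairs, so the factors $\psi(4)\xi(p)$ have product $1$. Part 3 follows. ∎

## 5. Proof of Theorem C

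We use the standard 2-descent formulas [Sc]:
$$\chi_\tau(P)=\chi(X(P))\ \text{ if }X(P)\ne0,\qquad \chi_\tau(T)=\varepsilon:=\chi(H(0)).\tag{4}$$

### 5.1. Generating functions

Below, $u$ runs over monic polynomials in $\mathbb F_p[x]$. Let
$$\eta(u)=\Big(\frac Hu\Big)=\chi\Big(\prod_{u(x_i)=0}H(x_i)\Big)$$
be the Jacobi symbol, the roots being counted with multiplicity. For a character $\sigma$ of $\mathbb F_p^\times$, put
$$Z(\sigma,z)=\sum_u\sigma(X(u))z^{\deg u},\qquad L(\sigma,z)=\sum_u\sigma(X(u))\eta(u)z^{\deg u}.$$
Then $Z(\sigma,z)=1$ for $\sigma\ne1$, and $Z(1,z)=(1-z)/(1-pz)$.

The curve $C$ has one point at infinity, and $C'$ has two rational points at infinity. Comparing Euler products gives
$$L(\chi,z)=L_C(z),\qquad L(1,z)=(1-\varepsilon z)(1-z)L_{C'}(z).$$

Define
$$\Phi(t)=\sum_{\deg u=g,\ X(u)=t}\eta(u),$$
so that $\widehat\Phi(\sigma)=[z^g]L(\sigma,z)$. We claim that
$$|\widehat\Phi(\sigma)|\le\binom{2g}gp^{g/2}\qquad(\sigma\ne1)\tag{5}$$
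for *every* monic $H$ of degree $2g$, whether or not $xH$ is squarefree.

Indeed, $\deg H$ is even, so quadratic reciprocity gives $\eta(u)=(u/H)$. Thus $L(\sigma,\sigma(-1)z)$ is the $L$-function of the Dirichlet character $u\mapsto\sigma(u(0))(u/H)$ modulo $xH$. This character is nonprincipal, since it restricts to $\sigma$ on constants. By Weil's theorem its $L$-function is a polynomial of degree at most $2g$, whose inverse roots have absolute value at most $\sqrt p$ (see [Ro]). This proves (5).

Return to squarefree $xH$. Let $r(u)$ be the number of $v$ modulo $u$ with $v^2\equiv xH\pmod u$. The function $r$ is multiplicative. Let $\pi$ be monic and irreducible.

* If $\pi\nmid xH$, then $r(\pi^j)=1+\chi(X(\pi))\eta(\pi)$ for all $j\ge1$.
* If $\pi\mid xH$, then $r(\pi)=1$ and $r(\pi^j)=0$ for $j\ge2$.

Writing $z_\pi=\rho(X(\pi))z^{\deg\pi}$, we get
$$G(\rho,z):=\sum_ur(u)\rho(X(u))z^{\deg u}=\prod_\pi\frac{1+z_\pi}{1-\chi(X(\pi))\eta(\pi)z_\pi}=\frac{Z(\rho,z)}{Z(\rho^2,z^2)}L(\rho\chi,z).$$

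Put
$$\Gamma(z)=\frac{(1-pz^2)L_{C'}(z)}{1+z}=\sum_j\gamma_jz^j.$$
Then $\gamma_{g-1}=\gamma$, and $\gamma_j=O_g(p^{j/2})$ for $j\le g$. The functional equation for $C'$, which has genus $g-1$, gives $[z^g](1-pz^2)L_{C'}(z)=0$. Hence $\gamma_g=-\gamma$.

The formulas above give $G(\rho,z)=L(\rho\chi,z)$ for $\rho^2\ne1$, and
$$G(\chi,z)=(1-\varepsilon z)\Gamma(z),\qquad G(1,z)=L_C(z)+\frac{(p-1)zL_C(z)}{(1-pz)(1+z)}.$$
Let $M(t)=\#\{P\in J^\circ:X(P)=t\}$. Since $\widehat M(\rho)=[z^g]G(\rho,z)$, we obtain
$$\widehat M(\rho)=\widehat\Phi(\rho\chi)\quad(\rho^2\ne1),\qquad \widehat M(\chi)=-(1+\varepsilon)\gamma,\qquad \widehat M(1)=\widehat\Phi(\chi)+(p-1)\alpha.\tag{6}$$

### 5.2. Proof of part 1

The set $J^\circ$ is cut out in the $2g$ coefficients of $(u,v)$ by $g$ equations of degree $O_g(1)$. They express that $v^2-xH$ has remainder zero modulo $u$. So §2 applies to $M$.

By (5) and (6), $\widehat{M-\alpha}(\rho)\ll_gp^{g/2}$ for every $\rho$. By (4) and Proposition 2, the points with $X(P)\ne0$ contribute
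$$p\alpha B_\chi(a)+O_g(p^{1+g/2}\log p)$$
to $S(a)$.

If $X(P)=0$, then $u=xu_1$ with $u_1(0)\ne0$. So these points are exactly the $T+P_1$, where $P_1=(u_1,v_1)$ satisfies $\deg u_1=g-1$ and $X(P_1)\ne0$. They contribute
$$\{-a\}\,\varepsilon\,[z^{g-1}]G(\chi,z)=O_g(p^{(g+1)/2}).$$
By (1), $\Delta(a)=\alpha B_\chi(a)-S(a)/p$. Part 1 follows. ∎

### 5.3. Proof of part 2

Let $w(t)=\{t\}/p-1/2$ for $t\ne0$, and $w(0)=0$. This is an odd function. Put
$$\mathcal E(H)=\sum_tw(t)\Phi(t)=\sum_{\deg u=g}w(X(u))\eta(u).$$
By (6) and Fourier inversion on $\mathbb F_p^\times$, there is a constant $\beta$ such that
$$\chi(t)M(t)=\alpha\chi(t)+\Phi(t)+\beta\qquad(t\ne0).$$
Therefore
$$\frac{S(0)}p=\sum_{t\ne0}\big(w(t)+\tfrac12\big)\chi(t)M(t)=\alpha B_{1,\chi}+\mathcal E(H)+\tfrac12\widehat M(\chi).$$
So, in every genus,
$$\Delta(0)=\frac{1+\varepsilon}2\,\gamma-\mathcal E(H).\tag{7}$$

Suppose $g$ is odd and $H$ is even. The involution $u(x)\mapsto-u(-x)$ of the monic polynomials of degree $g$ preserves $\eta(u)$ and changes the sign of $X(u)$. Hence $\mathcal E(H)=0$, which proves the case $a=0$.

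For $g=1$ and arbitrary $a$ we repeat the argument of [MR]. By (4), the sum of $\chi_\tau(P)$ over the points with $x(P)=t$ is $\chi(t)+\chi(H(t))$ for every $t\in\mathbb F_p$. Pairing $t$ with $2a-t$ and using $\sum_t\chi(H(t))=-1$ gives
$$\sum_t\{t-a\}\chi(H(t))=\frac p2\sum_{t\ne a}\chi(H(t))=-\frac p2\big(1+\chi(H(a))\big).$$
Since $\alpha=\gamma=1$, this is the assertion. ∎

### 5.4. Proof of part 3

We first average $\mathcal E(H)^2$ over all $p^{2g}$ monic $H$ of degree $2g$.

If $u,u'$ have degree $g$, then $H$ runs exactly once through the residues modulo $uu'$. So the mean of $\eta(u)\eta(u')=(H/uu')$ is $0$ unless $uu'$ is a square. If it is a square, the mean is
$$\prod_{\pi\mid uu'}(1-p^{-\deg\pi})=1+O_g(1/p).$$

The pairs with $uu'$ a square can be written uniquely as $u=ds^2$, $u'=ds'^2$. Here $d,s,s'$ are monic, $d$ is squarefree, and $\deg s=\deg s'=j\le g/2$. There are $O_g(p^g)$ such pairs. So the mean of $\mathcal E(H)^2$ is
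$$\sum_{0\le j\le g/2}\ \sum_{\substack{d\text{ squarefree}\\\deg d=g-2j}}\Big(\sum_{\deg s=j}w\big(X(d)X(s)^2\big)\Big)^2+O_g(p^{g-1}).$$

At most $p^{g-1}$ monic polynomials of degree $g$ are not squarefree. Hence the term $j=0$ equals
$$p^{g-1}\sum_tw(t)^2+O(p^{g-1})=\frac{p^g}{12}+O(p^{g-1}).$$
For $j\ge1$ the inner sum is
$$p^{j-1}\sum_tw\big(X(d)t^2\big)=p^{j-1}\chi(X(d))B_{1,\chi}\ll p^{j-1/2}\log p.$$
Thus the mean of $\mathcal E(H)^2$ over all monic $H$ is
$$\frac{p^g}{12}+O_g(p^{g-1}\log^2p).\tag{8}$$

It remains to remove the set $\mathcal B$ of those $H$ for which $xH$ is not squarefree. It has at most $2p^{2g-1}$ elements. It is stable under $H\mapsto H_\lambda=\lambda^{2g}H(x/\lambda)$ for $\lambda\in\mathbb F_p^\times$.

Multiplying the roots of $u$ by $\lambda$ shows that
$$\mathcal E(H_\lambda)=\sum_tw(\lambda^gt)\Phi(t),$$
where $\Phi$ is formed with $H$. The map $\lambda\mapsto\lambda^g$ is at most $g$-to-one, and $\widehat w(1)=0$. So Parseval's identity and (5) give
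$$\sum_\lambda\mathcal E(H_\lambda)^2\le\frac g{p-1}\sum_{\sigma\ne1}|\widehat w(\sigma)|^2|\widehat\Phi(\bar\sigma)|^2\ll_gp^g\|w\|^2\ll p^{g+1}.$$
Averaging over $\lambda$, we find $\sum_{H\in\mathcal B}\mathcal E(H)^2\ll_gp^{3g-1}$. Hence (8) also holds for the mean over $H\notin\mathcal B$.

Finally, (7) gives $\Delta(0)=-\mathcal E(H)+O_g(p^{(g-1)/2})$. Part 3 follows from (8) and the Cauchy–Schwarz inequality. ∎

## References

* [De1] P. Deligne, *Cohomologie étale (SGA 4½)*, Lecture Notes in Math. 569, Springer, 1977.
* [De2] P. Deligne, La conjecture de Weil II, *Publ. Math. IHÉS* 52 (1980), 137–252.
* [Fa] R. R. Farashahi, Extractors for Jacobian of hyperelliptic curves of genus 2 in odd characteristic, in *Cryptography and Coding*, Springer, 2007.
* [FKMS] É. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, Lectures on applied $\ell$-adic cohomology, arXiv:1712.03173.
* [Ha] H. Hasse, *Über die Klassenzahl abelscher Zahlkörper*, Akademie-Verlag, 1952.
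* [Ka1] N. M. Katz, Sums of Betti numbers in arbitrary characteristic, *Finite Fields Appl.* 7 (2001), 29–44.
* [Ka2] N. M. Katz, Estimates for nonsingular multiplicative character sums, *Int. Math. Res. Not.* (2002), 333–349.
* [MM] C. McLeman and D. Moody, Class numbers via 3-isogenies and elliptic surfaces, *Int. J. Number Theory* 9 (2013); arXiv:1203.3560.
* [MR] C. McLeman and C. Rasmussen, Class number formulas via 2-isogenies of elliptic curves, *Bull. London Math. Soc.* 44 (2012); arXiv:1008.4766.
* [MoR] D. Moody and C. Rasmussen, Character sums determined by low degree isogenies of elliptic curves, *Rocky Mountain J. Math.* 45 (2015); arXiv:1210.2743.
* [Mu] D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.
* [Ro] M. Rosen, *Number Theory in Function Fields*, Springer, 2002.
* [Sc] E. F. Schaefer, 2-descent on the Jacobians of hyperelliptic curves, *J. Number Theory* 51 (1995), 219–232.
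* [Wa] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
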